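\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\opa}{\mathtt{a}}
\newcommand{\opn}{\mathtt{n}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The canonical functional integral for lattice bosons]{A Transfer-Matrix Proof of the Functional Integral Representation for the Canonical Ensemble of Lattice Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Salmhofer's representation of the canonical partition function of lattice bosons as a time-continuum limit of coherent-state integrals with quartic action. By phase invariance, each discrete-time integral is the trace of a product of matrices on the $N$-particle space. A first-order Taylor expansion of these matrices gives the limit. No auxiliary field or covariance estimate is needed, and the hopping amplitudes need not be positive. The three discretizations of the kinetic term are treated together, with a rate of convergence. The proof also shows that three constants in the original statement must be corrected.
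\end{abstract}

\maketitle

\section{Introduction}

Coherent-state functional integrals for bosons are usually defined by discretizing Euclidean time. Removing the discretization takes some care, because the fields are unbounded and because actions with the same formal limit can give different answers \cite{WG,BU}. For the grand-canonical ensemble on a finite lattice, rigorous constructions were given by Balaban, Feldman, Kn\"orrer and Trubowitz \cite{BFKT1,BFKT2}.

The main theorem of Salmhofer's paper \cite[Theorem 1]{S} concerns the canonical ensemble. It expresses the partition function as a limit of integrals with a time-local $|a|^4$ interaction and no cutoff on the fields. The proof there introduces a Hubbard--Stratonovich field and integrates out the bosons, which gives a permanent of random covariances. Several such covariances are bounded uniformly in the auxiliary field, using positivity of the hopping amplitudes. They are compared by resolvent identities and Gaussian integration by parts, and the boson integral is then restored.

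In this paper, I start from the quartic integral and evaluate it. Its boundary factor is homogeneous of degree $N$ in the first and in the last field. Rotating the phase of one time slice at a time shows that only the terms of degree $N$ contribute on every link between slices. The integral is therefore exactly a trace of a product of matrices, whose size does not depend on the time step $\eps$. Up to an explicit additive constant in the Hamiltonian $H$, each step contributes $1-\eps H+O(\eps^2)$, and the theorem follows.

The ingredients are known. Anti-Wick operators, and their use to approximate an operator exponential and so justify a phase-space path integral, are due to Berezin \cite{B1,B2}. For anti-Wick ordering at fixed particle number, see \cite{LNR}. The closest calculation is that of Bruckmann and Urbina \cite{BU}, who expand the link exponentials and integrate over phases to make all occupation numbers equal. They do this for one mode, with the weight of a time slice linearized in $\eps$. The anti-normally ordered integral for several modes is also derived in \cite{U}, where the $O(\eps^2)$ terms are discarded without an estimate. The last step below is the usual telescoping proof of the Lie product formula \cite[Theorem VIII.29]{RS}, an elementary case of Chernoff's theorem \cite{C}. The contribution here is to reduce the full integral exactly to the $N$-particle space \emph{before} expanding in $\eps$. The only remainder to be estimated is then one Gaussian moment. Beyond the definition of Fock space, nothing from these references is assumed.

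The theorem cannot be proven literally as printed. The sign of its mass term, a factor $\frac12$ in its quartic term, and the normalization of its last variant have to be corrected. I prove the corrected statement under weaker hypotheses, and I also compute the limit for the printed action. All references to \cite{S} are to the arXiv text; I have not compared the journal version.

\section{Bosons on a Finite Lattice}

\subsection{States and operators}
Let $X=\mathbb{Z}^d/L\mathbb{Z}^d$. The lattice spacing is one, as in the proof in \cite{S}. Any other spacing $\eta$ reduces to this case when fields and field operators are multiplied by $\eta^{d/2}$. For $z,z'\in\bC^X$ write $(z\mid z')=\sum_x z_xz'_x$ and $\|z\|^2=(\bar z\mid z)$, and let $|z|^2$ be the function $x\mapsto|z_x|^2$.

The $N$-boson space $\cF_N$ is the symmetric subspace of $(\bC^X)^{\otimes N}$. It is finite-dimensional, and its occupation-number basis $e_\nu$ is indexed by the $\nu\in\mathbb{N}_0^X$ with $|\nu|=\sum_x\nu_x=N$. The annihilation operators act by $\opa_xe_\nu=\sqrt{\nu_x}\,e_{\nu-\delta_x}$ and satisfy $[\opa_x,\opa_y^\dagger]=\delta_{xy}$. Set $\opn_x=\opa_x^\dagger\opa_x$. For any matrix $A$ on $\bC^X$,
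\begin{equation}\label{dGamma}
(\opa^\dagger\mid A\opa)=\sum_{k=1}^N 1^{\otimes(k-1)}\otimes A\otimes1^{\otimes(N-k)}
\qquad\text{on }\cF_N .
\end{equation}

\subsection{The canonical ensemble}
Given a hermitian matrix $\cE$ and a real symmetric matrix $v$, define
\[
H=H_0+V,\qquad H_0=(\opa^\dagger\mid\cE\opa),\qquad V=\tfrac12(\opn\mid v\,\opn),\qquad Z_c=\Tr\E^{-\beta H}.
\]
Here $\Tr$ is the trace on $\cF_N$, while $\tr$ will be the trace on $\bC^X$. If $v$ is translation invariant, write $v_{xy}=v(x-y)$ and $\hat v(0)=\sum_xv(x)$. Throughout, $X$, $N\ge0$ and $\beta>0$ are fixed. Constants in $O(\cdot)$ may depend on all the data except the time step.

\section{Main Result}

Let $\ell\ge1$ and $\eps=\beta/\ell$. The field at time $j\eps$ is $a_j\in\bC^X$ for $j=0,\dots,\ell$, and $a_{\ell+1}=0$. For real parameters $m$ and $g$, consider the action
\begin{equation}\label{action}
\cS(a)=\eps\sum_{j=0}^{\ell}\Big[\Big(\bar a_j\Bigm|-\frac{a_{j+1}-a_j}{\eps}+m\,a_j+k_j\Big)
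+\frac g2\big(|a_j|^2\bigm|v\,|a_j|^2\big)\Big],
\end{equation}
where the kinetic term is one of the three used in \cite{S}:
\[
\text{(a)}\ \ k_j=\eps^{-1}(1-\E^{-\eps\cE})\,a_{j+1},\qquad
\text{(b)}\ \ k_j=\cE a_{j+1},\qquad
\text{(c)}\ \ k_j=\cE a_j .
\]
Put $\chi=0$ in cases (a) and (b), and $\chi=1$ in case (c). The discrete-time integral is
\begin{equation}\label{integral}
\fZ_\ell=\int\prod_{j=0}^{\ell}\prod_{x\in X}\frac{\dd\bar a_{j,x}\wedge\dd a_{j,x}}{2\pi\I}\;
\E^{-\cS(a)}\;\frac{(\bar a_\ell\mid a_0)^N}{N!}.
\end{equation}

\begin{theorem}\label{main}
Let $\cE\ge0$ and $v\ge0$ as operators, with $v$ translation invariant. For $g=1$ and $m=-\hat v(0)$,
\begin{equation}\label{rep}
Z_c=\E^{\frac\beta2v(0)N}\;\E^{\frac\beta2|X|(v(0)-\hat v(0))}\;\lim_{\ell\to\infty}\fZ_\ell
\end{equation}
in cases {\rm(a)} and {\rm(b)}. In case {\rm(c)}, the same holds with a further factor $\E^{\beta\tr\cE}$ on the right.

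More generally, let $g\ge0$ and $m\ge-g\hat v(0)$. Then \eqref{integral} converges absolutely whenever $\eps\|\cE\|\le2$, and
\begin{equation}\label{general}
\fZ_\ell=\E^{-\beta C}\,\Tr\E^{-\beta(H_0+gV)}+O(1/\ell),
\end{equation}
where
\begin{equation}\label{const}
C=\big(m+g\hat v(0)\big)(N+|X|)+\tfrac g2v(0)N+\tfrac g2|X|\big(v(0)-\hat v(0)\big)+\chi\tr\cE .
\end{equation}
\end{theorem}

In \cite{S}, it is assumed in addition that $\cE$ is strictly positive and translation invariant, and that $\E^{-\tau\cE}$ has nonnegative entries. Formula \eqref{rep} is stated there with the same prefactors, but with $m=+\hat v(0)$, $g=2$, and no extra factor in case (c). Section \ref{constants} shows that this version fails.

Theorem \ref{main} is proven in Section \ref{limitsec}, from the two lemmas of Section \ref{formulasec}. The version without translation invariance \cite[Theorem 16]{S} is obtained in Section \ref{nontrans}.

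\section{Integral Formulas}\label{formulasec}

\subsection{Coherent states at fixed particle number}
For $z\in\bC^X$, the $N$-particle component of the coherent state is
\begin{equation}\label{coh}
\psi_N(z)=\frac{z^{\otimes N}}{\sqrt{N!}}=\sum_{|\nu|=N}\frac{z^\nu}{\sqrt{\nu!}}\,e_\nu ,
\end{equation}
in multi-index notation. The first expression gives, for any matrix $K$,
\begin{equation}\label{overlap}
\langle\psi_N(z)\mid K^{\otimes N}\psi_N(z')\rangle=\frac{(\bar z\mid Kz')^N}{N!}.
\end{equation}
Let $\dd\gamma(z)=\E^{-\|z\|^2}\prod_x\frac{\dd\bar z_x\wedge\dd z_x}{2\pi\I}$ be the standard Gaussian measure on $\bC^X$. The anti-Wick operator of a polynomially bounded continuous function $f$ is the matrix
\[
\Op_N(f)=\int\dd\gamma(z)\,f(z)\,|\psi_N(z)\rangle\langle\psi_N(z)|\qquad\text{on }\cF_N .
\]

\begin{lemma}\label{moments}
Let $\rho_x=|z_x|^2-1$. Then $\Op_N(1)=1$, and
\[
\Op_N(z_x\bar z_y)=\opa_y^\dagger\opa_x+\delta_{xy},\qquad
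\Op_N(\rho_x\rho_y)=\opn_x\opn_y+\delta_{xy}(\opn_x+1).
\]
\end{lemma}

\begin{proof}
In polar coordinates, $\int\dd\gamma\,z^\nu\bar z^{\nu'}=\nu!\,\delta_{\nu\nu'}$. By \eqref{coh}, this says that $\Op_N(1)=1$ for every $N$. Also by \eqref{coh}, $\opa_x\psi_{N+1}(z)=z_x\psi_N(z)$, so
\[
\Op_N(z_xf\bar z_y)=\opa_x\Op_{N+1}(f)\,\opa_y^\dagger .
\]
Taking $f=1$ gives the second formula, and in particular $\Op_N(|z_x|^2)=\opn_x+1$. Hence
\[
\Op_N(|z_x|^2|z_y|^2)=\opa_x(\opn_y+1)\opa_x^\dagger=(\opn_x+1)(\opn_y+1+\delta_{xy}),
\]
and the third formula follows by linearity.
\end{proof}

\subsection{The integral as a trace}
Let $W$ be a polynomial in $z$ and $\bar z$ such that, for some $w\ge0$,
\begin{equation}\label{Whyp}
\re W(z)\ge-w,\qquad W(\E^{\I\theta}z)=W(z)\qquad\text{for all }z\in\bC^X,\ \theta\in\mathbb{R}.
\end{equation}
For a matrix $K$ on $\bC^X$ and an operator $F$ on $\cF_N$, define
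\begin{equation}\label{Idef}
I_\ell(F)=\int\prod_{j=0}^{\ell}\dd\gamma(a_j)\,\E^{-\eps W(a_j)}\;
\prod_{j=1}^{\ell}\E^{(\bar a_{j-1}\mid Ka_j)}\;
\langle\psi_N(a_\ell)\mid F\psi_N(a_0)\rangle .
\end{equation}

\begin{lemma}\label{trace}
If $\|K\|\le1$, then \eqref{Idef} converges absolutely, and
\[
I_\ell(F)=\Tr\big[T\,(K^{\otimes N}T)^\ell F\big],\qquad T=\Op_N(\E^{-\eps W}).
\]
\end{lemma}

\begin{proof}
Expand the $j$-th link factor as $\sum_{n_j\ge0}(\bar a_{j-1}\mid Ka_j)^{n_j}/n_j!$, and put $r_j=\|a_j\|$. With the Gaussian densities included, the absolute values of all resulting terms sum to at most a constant times
\begin{equation}\label{majorant}
(r_0r_\ell)^N\exp\Big(-\sum_{j=0}^\ell r_j^2+\sum_{j=1}^\ell r_{j-1}r_j\Big)
=(r_0r_\ell)^N\exp\Big(-\frac{r_0^2+r_\ell^2}{2}-\sum_{j=1}^\ell\frac{(r_j-r_{j-1})^2}{2}\Big).
\end{equation}
The exponent is a negative definite quadratic form in $(r_0,\dots,r_\ell)$, so this function is integrable. Thus \eqref{Idef} converges absolutely and may be integrated term by term.

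Set $n_0=n_{\ell+1}=N$. For each $j\in\{0,\dots,\ell\}$, the substitution $a_j\to\E^{\I\theta}a_j$ preserves $\gamma$ and $W$, and it multiplies the term with indices $(n_1,\dots,n_\ell)$ by $\E^{\I\theta(n_j-n_{j+1})}$. The integral of that term therefore vanishes unless all $n_j$ equal $N$. By \eqref{overlap}, the remaining term is
\[
\int\prod_{j=0}^{\ell}\dd\gamma(a_j)\,\E^{-\eps W(a_j)}\;
\Tr\big[P_0\,K^{\otimes N}P_1\cdots K^{\otimes N}P_\ell\,F\big],
\qquad P_j=|\psi_N(a_j)\rangle\langle\psi_N(a_j)| .
\]
Integration over $a_j$ replaces $P_j$ by $T$.
\end{proof}

\section{The Time-Continuum Limit}\label{limitsec}

\begin{lemma}\label{limit}
Let $W$ be independent of $\eps$ and satisfy \eqref{Whyp}. Let $K=1-\eps A+O(\eps^2)$ for a fixed matrix $A$, with $\|K\|\le1$ for small $\eps$. Then, uniformly in $F$,
\[
I_\ell(F)=\Tr\big[\E^{-\beta G}F\big]+O(\|F\|/\ell),\qquad G=(\opa^\dagger\mid A\opa)+\Op_N(W).
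\]
\end{lemma}

\begin{proof}
By Taylor's formula and $\eps\le\beta$, $|\E^{-\eps W}-1+\eps W|\le\frac12\eps^2\E^{\beta w}|W|^2$. Since $\Op_N(1)=1$,
\[
\|T-1+\eps\Op_N(W)\|\le\tfrac12\eps^2\E^{\beta w}\int\dd\gamma(z)\,|W(z)|^2\,\frac{\|z\|^{2N}}{N!}=O(\eps^2).
\]
By \eqref{dGamma}, $K^{\otimes N}=1-\eps(\opa^\dagger\mid A\opa)+O(\eps^2)$. So the matrices $M=K^{\otimes N}T$ and $R=\E^{-\eps G}$ are both of the form $1-\eps G+O(\eps^2)$. In particular, their norms are at most $\E^{c\eps}$ for some $c\ge0$, and
\[
\|M^\ell-\E^{-\beta G}\|=\Big\|\sum_{j=0}^{\ell-1}M^j(M-R)R^{\ell-1-j}\Big\|
\le\ell\,\E^{c\beta}\|M-R\|=O(1/\ell).
\]
Insert this and $T=1+O(\eps)$ into Lemma \ref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Collecting terms in \eqref{action},
\[
\cS(a)=\sum_{j=0}^\ell\|a_j\|^2-\sum_{j=1}^\ell(\bar a_{j-1}\mid Ka_j)+\eps\sum_{j=0}^\ell W(a_j).
\]
Here $K=\E^{-\eps\cE}$, $1-\eps\cE$, $1$ in cases (a), (b), (c), respectively, and
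\begin{align*}
W(z)&=\tfrac g2\big(|z|^2\bigm|v\,|z|^2\big)+m\|z\|^2+\chi(\bar z\mid\cE z)\\
&=\tfrac g2(\rho\mid v\rho)+\big(m+g\hat v(0)\big)\|z\|^2+\chi(\bar z\mid\cE z)-\tfrac g2|X|\hat v(0).
\end{align*}
Thus $\fZ_\ell=I_\ell(1)$, by \eqref{overlap}. The first three terms in the last line are nonnegative, so \eqref{Whyp} holds. In all cases, $\|K\|\le1$ when $\eps\|\cE\|\le2$, and $K=1-\eps A+O(\eps^2)$ with $A=(1-\chi)\cE$. Hence Lemmas \ref{trace} and \ref{limit} apply. By Lemma \ref{moments},
\[
\Op_N(W)=gV+\big(\tfrac g2v(0)+m+g\hat v(0)\big)(N+|X|)+\chi(H_0+\tr\cE)-\tfrac g2|X|\hat v(0).
\]
Therefore $G=H_0+gV+C$, which proves \eqref{general}. Setting $g=1$ and $m=-\hat v(0)$ gives \eqref{rep} and its variant for case (c).
\end{proof}

\section{Remarks about the Statement}

\subsection{The three constants}\label{constants}
For the printed values $g=2$ and $m=\hat v(0)$, formula \eqref{general} shows that the right side of \eqref{rep} equals
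\[
\exp\Big(-\tfrac\beta2\big[(v(0)+6\hat v(0))N+(v(0)+5\hat v(0))|X|\big]-\beta\chi\tr\cE\Big)\;\Tr\E^{-\beta(H+V)}.
\]
If $v\ge0$ and $v\ne0$, then $v(0)>0$, $\hat v(0)\ge0$ and $V\ge0$. This expression is then strictly smaller than $Z_c$, for every $N$.

Two examples with $N=0$, where $Z_c=1$ and the prefactors in \eqref{rep} equal one, can be checked by hand. For a single site with $v>0$, the printed action in case (a) gives
\[
\fZ_\ell=\Big(\int_0^\infty\E^{-s-\eps v(s+s^2)}\,\dd s\Big)^{\ell+1}\longrightarrow\E^{-3\beta v}.
\]
The corrected action has $\frac12s^2-s$ in place of $s+s^2$. This has mean zero under $\E^{-s}\dd s$, so the limit is $1$. For $v=0$ in case (c), the integral is Gaussian, and $\fZ_\ell=\det(1+\eps\cE)^{-\ell-1}\to\E^{-\beta\tr\cE}$.

These are slips of bookkeeping in \cite{S}. The factor $\frac12$ is still present in Theorem 16 there. The sign enters in Section 7.2, where the auxiliary field couples to $1-|a|^2$ but $1+|a|^2$ is written. The factor in case (c) is the determinant just computed. One may also keep $m=+\hat v(0)$, with $g=1$. By \eqref{const}, the right side of \eqref{rep} must then be multiplied by $\E^{2\beta\hat v(0)(N+|X|)}$.

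\subsection{Systems without translation invariance}\label{nontrans}
Let $v\ge0$ be arbitrary. Put $u_x=\frac12v_{xx}$, $m_x=\sum_yv_{xy}$ and $\tilde v=\sum_x(v_{xx}-m_x)$. As in \cite[Theorem 16]{S}, assume $\cE-u>0$, where $u$ acts by multiplication. Take
\[
K=\E^{\eps u/2}\E^{-\eps\cE}\E^{\eps u/2},\qquad
W(z)=\tfrac12\big(|z|^2\bigm|v\,|z|^2\big)-\big(m\bigm||z|^2\big),\qquad
F=(\E^{\eps u})^{\otimes N}.
\]
The matrix $K$ is positive and equals $1-\eps(\cE-u)+O(\eps^2)$, so $\|K\|\le1$ for small $\eps$. Moreover, $W=\frac12(\rho\mid v\rho)-\frac12\sum_xm_x$ satisfies \eqref{Whyp}, and Lemma \ref{moments} gives $\Op_N(W)=V+(u\mid\opn)+\frac12\tilde v$. Thus $G=H+\frac12\tilde v$. Since $F\to1$, Lemma \ref{limit} yields
\[
Z_c=\E^{\beta\tilde v/2}\lim_{\ell\to\infty}I_\ell(F).
\]
This is the representation of that theorem, with the sign of the mass term corrected.

\subsection{The chemical potential}
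The bound $\|K\|\le1$ was used only to obtain the integrable majorant \eqref{majorant}. If $v>0$ and $g>0$, then $\re W(z)\ge\delta\|z\|^4-w$ for some $\delta>0$ and $w\ge0$, whatever $m$ and $\cE$ are. The factors $\E^{-\eps W(a_j)}$ then provide such a majorant for every $K$. In this case, Theorem \ref{main} also holds with $\cE-\mu$ in place of $\cE$ for every $\mu\in\bC$, and no analytic continuation is needed.

\section{Conclusion and Outlook}

At every time step, the canonical integral is a trace on the $N$-particle space. Its mass term and prefactors are the constants produced by anti-Wick ordering. Since $F$ is arbitrary in Lemma \ref{limit}, the same argument represents all canonical expectation values as limits of the ratios $I_\ell(F)/I_\ell(1)$.

The constant in the error term depends on $N$, $X$ and $\beta$, so nothing is claimed here about the thermodynamic limit. The uniform covariance bounds in Theorems 2 and 3 of \cite{S} are separate results, which are intended also for that problem. They are not needed to take the time-continuum limit.

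\end{document}
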